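\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,noend,linesnumbered]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{Def}[thm]{Definition}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calK}{\mathcal{K}}

\title{Online Contention Resolution for Matchings in Adversarial Order:\\
General Graphs, and Tight Bounds for Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Motivated by platforms that cannot choose the order of their requests, we study online contention resolution schemes (OCRS) for matchings whose edges arrive in \emph{adversarial} order. If edges have at most $L$ vertices, a union bound gives balance $1/(L+1)$. How far can this be improved?

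For general graphs we prove balance $(\sqrt3-1)/2\approx0.366$. This improves the bound $0.344$ of MacRury, Ma and Grammel, both for OCRS and for the prophet inequality under edge arrivals. We also show that general graphs with parallel edges admit no scheme better than $1/(3-1/\e)<0.38$. They are therefore strictly harder than bipartite graphs, where $0.3819$ is attainable.

For hypergraphs we settle the additive term: the balance $1/(L+O(1/L))$ is attainable for every $L$, and $1/(L+1/L)$ cannot be beaten when $L-1$ is a prime power. Both positive results analyze the contention of neighboring edges, as Pollner, Roghani, Saberi and Wajc do in the random-order model, and use the maximum-entropy scheme of Aminian, Niazadeh and Nuti.
\end{abstract}

\section{Introduction}

A shared ride needs two particular passengers, and an itinerary needs a seat on each of its flights. The platforms that serve such requests must answer each one before seeing the next. Past data may predict which requests will be made, but the platform has no control over their order. The following problem is the standard model of this situation.

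\paragraph{The Prophet Matching Problem.}
The input is a hypergraph $H=(V,E)$ of \emph{rank} $L$, meaning that every edge is a nonempty set of at most $L$ vertices. Parallel edges are allowed, since two customers may want the same resources. In a \emph{graph}, every edge has exactly two vertices. Edges have independent nonnegative weights with known distributions, and arrive in an order fixed in advance by an adversary. On seeing the weight of an edge, the algorithm accepts or rejects it for good. The accepted edges must form a matching, whose expected weight is compared with that of the best matching in hindsight.

\paragraph{Our Approach: Measuring the Waste in the Union Bound.}
The best guarantees known for graphs come from rounding a fractional matching online. If each edge is accepted with $c$ times its fractional value, then each vertex is used with probability at most $c$. An arriving edge is thus available with probability at least $1-Lc$, and this suffices when $c=1/(L+1)$. The estimate is wasteful whenever two neighbors of the edge are accepted together. We show that this happens often, and for large $L$ we determine how often.

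\subsection{Background: Contention Resolution Schemes}

Contention resolution schemes were introduced in \cite{CVZ14}, and their online version in \cite{FSZ16}. We work with the degree relaxation
\[
\calP(H):=\Big\{x\in\mathbb R_{\ge0}^E \;\Big|\; \sum_{f\ni v}x_f\le1\ \text{ for all } v\in V\Big\}.
\]
We write $x(E')=\sum_{f\in E'}x_f$, and call this the \emph{mass} of $E'$.

\begin{Def}[Online Contention Resolution Scheme (OCRS)]
An OCRS is given $H$ and $x\in\calP(H)$. Edges arrive in a fixed adversarial order, and each edge $f$ is revealed to be \emph{active} with probability $x_f$, independently. The scheme decides at once whether to accept an active edge, and must output a matching. It is \emph{$c$-balanced} if it accepts every edge $f$ with probability at least $c\,x_f$.
\end{Def}

A $c$-balanced OCRS gives a $c$-competitive algorithm for prophet matching \cite{FSZ16}. Indeed, let $x_f$ be the probability that $f$ is in the hindsight optimum, and call $f$ active when its weight lies in its top $x_f$ quantile.

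\subsection{Our Contributions}

\paragraph{General graphs.}
Ezra et al.~\cite{EFGT20} improved the balance $1/3$ to $0.337$. MacRury, Ma and Grammel \cite{MMG23} improved it to $0.344$, and to $0.349$ for bipartite graphs. Recently Aminian, Niazadeh and Nuti \cite{ANN26} reached $(3-\sqrt5)/2\approx0.382$ for bipartite graphs. Their argument uses a correlation inequality that fails in the presence of odd cycles, and for general graphs it gives only $1/3$. Our first result raises the bound for general graphs.

\begin{thm}\label{thm:graphs}
For every graph $G$ and every $x\in\calP(G)$ there is an OCRS with balance at least $(\sqrt3-1)/2>0.366$.
\end{thm}

The best impossibility result we know of is $0.390$ \cite{MMN24}. It leaves open whether the bipartite constant extends to all graphs. We show that it does not.

\begin{thm}\label{thm:hard}
No OCRS has balance greater than $1/(3-1/\e)<0.38$ on all graphs with parallel edges, even if it knows the arrival order.
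\end{thm}

\paragraph{Hypergraphs.}
For rank $L$, the guarantee $1/(L+1)$ has been obtained by several methods \cite{MRST20,CCFPW22,MMZ24,ANN26,MNV26}. Ma, MacRury and Zhang \cite{MMZ24} proved that it is optimal, for prime powers $L$, if edges come in correlated batches. They also proved that it can be strictly improved if edges are independent, as they are here. The size of the best improvement remained open. We show that asymptotically the whole additive $1$ can be removed, and no more.

\begin{thm}\label{thm:hyper}
There is an absolute constant $C$ such that, for every $L\ge3$, every rank-$L$ hypergraph $H$ and every $x\in\calP(H)$, there is an OCRS with balance at least
\[
\frac{1}{L+\min\{10/11,\ C/L\}}.
\]
If $L-1$ is a prime power, no OCRS has balance greater than $1/(L+1/L)$ on all rank-$L$ hypergraphs.
\end{thm}

Thus the reciprocal of the optimal balance is $L+\Theta(1/L)$ whenever $L-1$ is a prime power. Our value of $C$ is very large. For graphs we do not find the optimal constant, but confine it to $[0.366,0.380]$. The reduction above gives the following consequence.

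\begin{cor}
The prophet matching problem has a $0.366$-competitive algorithm in general graphs, and a $1/(L+O(1/L))$-competitive algorithm in rank-$L$ hypergraphs.
\end{cor}

\subsection{Techniques}

Our analysis bears some resemblance to an idea of Pollner, Roghani, Saberi and Wajc \cite{PRSW22} for random-order schemes. To show that an edge $e$ is often available, they ask how much \emph{contention} each neighbor of $e$ faces from its own neighbors. A neighbor with little contention has slack, and can be attenuated. A neighbor with much contention is often blocked before it can harm $e$. Either case improves on the first-order estimate.

That argument uses random arrival times, which we do not have. We instead use the scheme of \cite{ANN26}, whose output is a Gibbs distribution regardless of the order. In this scheme the attenuation is automatic: the more often an edge is available, the less often it is taken when available. As in \cite{EFGT20,MMG23,MMZ24}, we then bound from below the probability that two neighbors of $e$ are matched together.

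The new step is to control this probability by splitting the contention of each neighbor into its parts \emph{inside} and \emph{outside} the neighborhood of $e$. Inside contention reduces the number of pairs that can be matched together. Outside contention makes each such pair less likely. Both draw on the same capacity, so they cannot both be large. In graphs this trade-off gives one quadratic inequality per vertex, and these sum to the exact balance of the scheme. In hypergraphs we combine it with a robust form of F\"uredi's theorem on intersecting families \cite{Fur81}.

\subsection{Further related work}

\paragraph{Other arrival models.}
In random order, \cite{PRSW22} obtained $0.45$ for general graphs, which \cite{MMG23} improved to $0.474$. In adversarial order, balance $0.382$ is attainable on simple graphs with vanishing edge probabilities \cite{MMN24}. This is consistent with Theorem~\ref{thm:hard}, whose instance has many parallel edges.

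\paragraph{Prophet inequalities.}
Gravin and Wang \cite{GW19} gave a $1/3$-competitive algorithm for bipartite graphs. MacRury, Nuti and Vondr\'ak \cite{MNV26} extended the balance $1/(L+1)$ to $L$-matchoids. Our impossibility results concern OCRS, and do not bound the ratio against the hindsight optimum. For that benchmark, Fotakis, Platanos and Tolias \cite{FPT26} prove an upper bound of $O(\log L/L)$.

\section{The Algorithmic Template Via Gibbs Distributions}\label{sec:template}

Fix a hypergraph $H$ with at least one edge, and $x\in\calP(H)$. We delete edges with $x_f=0$. Given weights $\lambda\in\mathbb R_{\ge0}^E$, write $\lambda^S=\prod_{f\in S}\lambda_f$. For $W\subseteq V$, let $Z(W)$ be the sum of $\lambda^S$ over all matchings $S$ that cover no vertex of $W$. The \emph{Gibbs distribution} gives a matching $S$ probability $\lambda^S/Z(\emptyset)$. Under it, $W$ is uncovered with probability
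\[
F(W):=Z(W)/Z(\emptyset),
\]
and an edge $f$ is present with probability $\lambda_fF(f)$.

Algorithm~\ref{alg:main} is the simulate-then-replace scheme of \cite{ANN26}. We make no claims about running time; implementation for graphs is discussed in that paper.

\begin{algorithm}[h]
sample a matching $Y$ from the Gibbs distribution\;
\For{each arriving edge $f$}{
  remove $f$ from $Y$, if present\;
  \If{$f$ is active and $Y\cup\{f\}$ is a matching}{
    with probability $\frac{\lambda_f}{(1+\lambda_f)x_f}$, accept $f$ and add it to $Y$\;
  }
}
\caption{Gibbs OCRS, for weights $\lambda\le x$}\label{alg:main}
\end{algorithm}

\begin{lem}[\cite{ANN26}]\label{lem:implement}
Algorithm~\ref{alg:main} outputs a matching, and accepts each edge $f$ with probability $\lambda_fF(f)$.
\end{lem}
\begin{proof}
The activity of $f$ is independent of the current $Y$. So $f$ is added with probability $\lambda_f/(1+\lambda_f)$ if it fits, and never otherwise. This is its conditional probability under the Gibbs distribution, given the other edges. Hence $Y$ keeps that distribution. Accepted edges are never removed from $Y$.
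\end{proof}

We choose the weights so as to make the balance as large as possible. The next lemma says that some edge then has no slack left. Its proof is in Appendix~\ref{app:template}.

\begin{lem}\label{lem:tight}
There are $c>0$ and weights $0<\lambda\le x$ such that $\lambda_fF(f)=c\,x_f$ for every edge $f$, and $F(e)=c$ for some edge $e$.
\end{lem}

From now on we fix such $c$, $\lambda$ and $e$. By Lemma~\ref{lem:implement} the scheme is $c$-balanced, so our task is to bound $1/c$ from above.

\subsection{Warm-Up: A $\frac1{L+1}$-balanced OCRS}\label{sec:warmup}

Let $N$ be the set of edges that meet $e$, including $e$ itself, and let $m:=x(N)\le L$. For $W\subseteq V$ put
\[
q(W):=Z(e\cup W)/Z(e).
\]
This is the probability that $W$ is uncovered, given that $e$ is uncovered. Let $S$ have the Gibbs distribution. For a matching $J\subseteq N$ with vertex set $V(J)$, define
\begin{equation}\label{eq:t}
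t(J):=\frac{\Pr[S\cap N=J]}{c}=\lambda^J\,q(V(J)).
\end{equation}
The second equality uses $F(e)=c$. We have $t(\emptyset)=1$, and
\begin{equation}\label{eq:sums}
\sum_Jt(J)=\frac1c,\qquad\qquad \sum_{J\ni f}t(J)=x_f\quad\text{for all } f\in N.
\end{equation}
Summing the second identity over $f$ gives $m=\sum_J|J|\,t(J)$. Therefore
\begin{equation}\label{eq:main}
\frac1c=1+m-\Gamma,\qquad\text{where}\qquad \Gamma:=\sum_{J\ne\emptyset}(|J|-1)\,t(J).
\end{equation}
Since $\Gamma\ge0$, we recover the bound $c\ge1/(L+1)$ of \cite{ANN26}.

\paragraph{Bipartite graphs.}
If $u,v$ lie on opposite sides of a bipartite graph, then $F(\{u,v\})\ge F(\{u\})F(\{v\})$ \cite{HL72}. This holds with parallel edges too, since these can be merged by adding their weights. Applied to $e$, it gives $c\ge(1-c)^2$, that is, $c\ge(3-\sqrt5)/2$. This is the bipartite bound of \cite{ANN26}, and it shows that Theorem~\ref{thm:hard} compares like with like.

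\subsection{Motivation for the Improved Analysis}

To improve on the warm-up we must show that $\Gamma$ is large when $m$ is close to $L$. There are two obstacles. Many pairs of edges in $N$ may intersect, and a disjoint pair may be blocked by edges outside $N$. The following fact measures the second obstacle.

\begin{fact}\label{fact:contention}
Let $W,U\subseteq V$, and let $E'$ be the set of edges that meet $U$ and avoid $W$. Then
\[
Z(W\cup U)\le Z(W)\le Z(W\cup U)\prod_{h\in E'}(1+\lambda_h).
\]
If $U$ is a single vertex, the product may be replaced by $1+\sum_{h\in E'}\lambda_h$.
\end{fact}
\begin{proof}
A matching that avoids $W$ consists of a subset of $E'$ and a matching that avoids $W\cup U$. If $U$ is a single vertex, that subset has at most one edge.
\end{proof}

We always apply this with $W\supseteq e$, so only edges outside $N$ appear in $E'$. Since $\lambda\le x$, the loss is governed by outside contention. But a vertex or edge that creates many intersections inside $N$ has used most of its capacity there. It has little outside contention, so its remaining disjoint pairs contribute to $\Gamma$ almost in full.

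\section{OCRS for General Graphs: Going Beyond $0.344$}\label{sec:graphs}

In this section $H$ is a graph and $e=uv$. We prove Theorem~\ref{thm:graphs}.

\subsection{Overview}

The letters $a,b$ range over $V\setminus\{u,v\}$. Write $x_{ua}$ and $\lambda_{ua}$ for the sums of $x$ and $\lambda$ over all edges joining $u$ and $a$, and similarly for other pairs. Define
\[
\alpha_a:=\lambda_{ua}\,q(\{a\}),\qquad \beta_a:=\lambda_{va}\,q(\{a\}),\qquad t_{ab}:=\lambda_{ua}\lambda_{vb}\,q(\{a,b\})\quad(a\ne b),
\]
and let $A:=\sum_a\alpha_a$, $B:=\sum_a\beta_a$ and $D:=\sum_{a\ne b}t_{ab}$.

A nonempty matching in $N$ is a single edge $uv$, $ua$ or $va$, or a pair $\{ua,vb\}$ with $a\ne b$. Hence \eqref{eq:t} and \eqref{eq:sums}, with the degree constraints at $u$ and $v$, give
\begin{equation}\label{eq:graph}
\frac1c=1+x_{uv}+A+B+D,\qquad x_{uv}+A+D\le1,\qquad x_{uv}+B+D\le1.
\end{equation}
For each vertex $a$, let
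\[
s_a:=\alpha_a+\beta_a,\qquad T_a:=\sum_{b\ne a}(t_{ab}+t_{ba}),\qquad \sigma_a:=x_{ua}+x_{va}.
\]
Here $\sigma_a$ is the capacity that $a$ spends inside $N$. By \eqref{eq:sums} and the degree constraint at $a$,
\begin{equation}\label{eq:sigma}
\sigma_a=s_a+T_a\le1.
\end{equation}
Also $\sum_as_a=A+B$ and $\sum_aT_a=2D$.

Our first lemma expresses the trade-off between the two kinds of contention. A common neighbor $a$ of $u$ and $v$ loses the terms $\alpha_a\beta_a$ on the right, but gains through a smaller factor on the left.

\begin{lem}\label{lem:tradeoff}
For every vertex $a$,
\[
(2-\sigma_a)\,T_a\ge\alpha_a(B-\beta_a)+\beta_a(A-\alpha_a).
\]
\end{lem}

Let $\kappa:=\sqrt3-1$, so that $\kappa+\kappa^2/2=1$. The second lemma shows that at this threshold the gain always makes up for the loss.

\begin{lem}\label{lem:vertex}
If $A,B\ge\kappa$, then $T_a\ge\kappa s_a/2$ for every vertex $a$.
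\end{lem}

\subsection{Lower Bounding the Contribution of One Vertex}

\begin{proof}[Proof of Lemma~\ref{lem:tradeoff}]
Fix $b\ne a$, and apply Fact~\ref{fact:contention} with $W=\{u,v,b\}$ and $U=\{a\}$. The edges at $a$ that avoid $W$ have total weight at most $1-\sigma_a$, because $\lambda\le x$. Hence
\[
(2-\sigma_a)\,q(\{a,b\})\ge q(\{b\})\ge q(\{a\})\,q(\{b\}).
\]
Multiplying by $\lambda_{ua}\lambda_{vb}+\lambda_{ub}\lambda_{va}$ gives
\[
(2-\sigma_a)(t_{ab}+t_{ba})\ge\alpha_a\beta_b+\alpha_b\beta_a.
\]
Now sum over $b\ne a$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:vertex}]
Write $s=s_a$ and $\phi(T):=T(2-s-T)$. By \eqref{eq:sigma} and Lemma~\ref{lem:tradeoff},
\[
\phi(T_a)\ge\kappa s-2\alpha_a\beta_a\ge\kappa s-\frac{s^2}2.
\]
On the other hand,
\[
\phi\Big(\frac{\kappa s}2\Big)=\kappa s-\Big(\kappa+\frac{\kappa^2}2\Big)\frac{s^2}2=\kappa s-\frac{s^2}2.
\]
The function $\phi$ is strictly increasing on $[0,1-s/2]$. This interval contains $\kappa s/2$, since $s\le1$ and $\kappa<1$. So $T_a<\kappa s/2$ is impossible.
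\end{proof}

\subsection{Combining the Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
From \eqref{eq:graph} we obtain
\[
\frac1c\le2+A,\qquad\frac1c\le2+B,\qquad\frac1c\le3-D.
\]
Suppose that $1/c>1+\sqrt3$. Then $A,B>\kappa$ and $D<2-\sqrt3$. But summing Lemma~\ref{lem:vertex} over $a$ gives
\[
D\ge\frac\kappa4(A+B)>\frac{\kappa^2}2=2-\sqrt3,
\]
a contradiction. Hence $c\ge1/(1+\sqrt3)=(\sqrt3-1)/2$.
\end{proof}

\paragraph{Tightness of Analysis.}
Take a four-cycle $u,a,v,b$ with mass $(1-\eps)/2$ on each edge, and a diagonal $uv$ of mass $\eps\to0$. In the limit the cycle edges have a common weight $\lambda$, and $F(uv)=1/(1+4\lambda+2\lambda^2)$. Their marginals give $c/2=(\lambda+\lambda^2)F(uv)$, and the diagonal needs $F(uv)\ge c$. Together these force $\lambda\le\kappa/2$, and hence $c\le\kappa/2$. So the constant in Theorem~\ref{thm:graphs} is exact for this scheme.

A version of this instance with parallel edges is hard for every scheme. This is Theorem~\ref{thm:hard}, proved in Appendix~\ref{app:hard}.

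\section{OCRS for Hypergraphs}\label{sec:hyper}

In this section we prove Theorem~\ref{thm:hyper}. By \eqref{eq:main}, the positive part amounts to bounding $m-\Gamma$.

\subsection{Overview}

For $f\in N$, let $s_f:=t(\{f\})=\lambda_fq(f)$, and define $\eps_f\in[0,1]$ by $s_f=(1-\eps_f)x_f$. Thus $\eps_f$ is the probability that another edge of $N$ is present, given that $f$ is. Since $|J|\le2(|J|-1)$ for $|J|\ge2$,
\begin{equation}\label{eq:eps}
\sum_{f\in N}x_f\eps_f=\sum_{|J|\ge2}|J|\,t(J)\le2\Gamma.
\end{equation}
So if $\Gamma$ is small, most edges of $N$ usually appear alone. Such edges have little effective contention outside $N$, and therefore disjoint pairs of them contribute to $\Gamma$.

\begin{lem}\label{lem:pair}
If $f,g\in N$ are disjoint, then $t(\{f,g\})\ge x_fx_g(1-\eps_f-\eps_g)$.
\end{lem}
\begin{proof}
By the union bound, $q(f\cup g)\ge q(f)+q(g)-1$. Hence
\[
t(\{f,g\})\ge\lambda_gs_f+\lambda_fs_g-\lambda_f\lambda_g=s_fs_g-(\lambda_f-s_f)(\lambda_g-s_g).
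\]
Since $s_f\le\lambda_f\le x_f$, and likewise for $g$, this is at least
\[
s_fs_g-(x_f-s_f)(x_g-s_g)=x_fx_g(1-\eps_f-\eps_g).\qedhere
\]
\end{proof}

It remains to show that there are many disjoint pairs. F\"uredi \cite{Fur81} proved that a fractional matching on pairwise intersecting edges has mass at most $L-1+1/L$. We need a version that tolerates some disjoint pairs. Its proof is in Appendix~\ref{app:furedi}.

\begin{lem}\label{lem:furedi}
Let $y$ be a fractional matching of total mass $\nu>0$ in a hypergraph of rank $L\ge2$. Let $\Delta$ be the sum of $y_fy_g$ over ordered pairs of disjoint edges. Then
\[
\nu\le L-1+\frac1{L-1}+\frac{L\,\Delta}{(L-1)\,\nu}.
\]
\end{lem}

These two lemmas already give a constant improvement.

\begin{lem}\label{lem:allL}
If $L\ge3$, then $1/c\le L+10/11$.
\end{lem}

Removing the rest of the additive term requires a closer look at the edges with large $\eps_f$.

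\begin{lem}\label{lem:largeL}
If $L\ge72$, then $1/c\le L+O(1/L)$.
\end{lem}

\subsection{A Bound for Every Rank}

\begin{proof}[Proof of Lemma~\ref{lem:allL}]
Suppose that $m-\Gamma>L-1/11$. Then $\Gamma<1/11$. Apply Lemma~\ref{lem:furedi} to $y_f:=x_f\max\{1-2\eps_f,0\}$ for $f\in N$. By \eqref{eq:eps},
\[
\nu\ge m-4\Gamma>L-\tfrac4{11}\ge\tfrac{29}{11}.
\]
For $\eps_f,\eps_g\le1/2$ we have $(1-2\eps_f)(1-2\eps_g)\le1-\eps_f-\eps_g$. So Lemma~\ref{lem:pair} gives $y_fy_g\le t(\{f,g\})$ for disjoint $f,g$, and $\Delta\le2\Gamma<2/11$. Therefore
\[
\nu\le L-\frac12+\frac32\cdot\frac2{29}<L-\frac4{11},
\]
a contradiction.
\end{proof}

\subsection{A Tight Bound for Large Rank}

Let $L\ge72$. If $m\le L-1$ or $\Gamma\ge1$, then $1/c\le L$ by \eqref{eq:main}. We may thus assume that $m>L-1$ and $\Gamma<1$. For $f\in N$, let $r_f$ be the mass of the edges of $N$ that are disjoint from $f$.

Call $f\in N$ \emph{good} if $\eps_f\le1/4$. The \emph{core} $\calC$ consists of the good edges $f$ such that the good edges disjoint from $f$ have mass at most $1$. We first show that the core is almost all of $N$, and that it faces little outside contention.

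\begin{lem}\label{lem:core}
The following hold.
\begin{enumerate}
\item[(i)] $x(N\setminus\calC)\le12$.
\item[(ii)] The sum of $x_fx_g$ over ordered pairs of disjoint core edges is at most $4$.
\item[(iii)] If $f\in\calC$, then $r_f\le9$, and the edges outside $N$ that meet $f$ have mass at most $10$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:eps}, the edges that are not good have mass at most $8$. By Lemma~\ref{lem:pair}, disjoint good edges satisfy $x_fx_g\le2t(\{f,g\})$. So the sum of $x_fx_g$ over ordered pairs of disjoint good edges is at most $4\Gamma\le4$. This proves (ii). It also shows that the good edges outside the core have mass at most $4$, which proves (i).

If $f\in\calC$, then $r_f\le1+8$. All edges meeting $f$ have mass at most $L$, and those in $N$ have mass $m-r_f>L-10$. This proves (iii).
\end{proof}

Next consider an edge $g\in N\setminus\calC$. Let $n_g$ be the sum of $t(J)$ over the matchings $J\subseteq N\setminus\calC$ that contain $g$, so that $n_g\le x_g$. If $J$ contains a core edge, then $|J|-1\ge|J\setminus\calC|$. Hence
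\begin{equation}\label{eq:gain}
\Gamma\ge\sum_{g\in N\setminus\calC}(x_g-n_g).
\end{equation}
The next lemma shows that an edge which misses much of $N$ is nearly always accompanied by a core edge.

\begin{lem}\label{lem:alone}
For $g\in N\setminus\calC$ we have $n_g\,r_g\le Kx_g$, where $K:=3\e^{22}$.
\end{lem}
\begin{proof}
This is clear if $r_g<24$, so assume $r_g\ge24$. Let $f\in\calC$ be disjoint from $g$. By Fact~\ref{fact:contention} and Lemma~\ref{lem:core}(iii), $q(f\cup g)\ge\e^{-10}q(g)$. Also $\lambda_f\ge s_f\ge\frac34x_f$. Therefore
\[
t(\{f,g\})\ge\tfrac34\e^{-10}\,x_fs_g.
\]
The core edges disjoint from $g$ have mass at least $r_g-12\ge r_g/2$. Summing over them and using \eqref{eq:sums} gives $x_g\ge\frac38\e^{-10}s_gr_g$.

On the other hand, $q$ is decreasing, so $t(J)\le s_g\lambda^{J\setminus\{g\}}$ whenever $g\in J$. By Lemma~\ref{lem:core}(i),
\[
n_g\le s_g\prod_{h\in N\setminus\calC}(1+\lambda_h)\le\e^{12}s_g.
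\]
The two bounds together prove the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:largeL}]
Let $\calK:=\{f\in N: r_f\le L/8\}$. Since $L\ge72$, this set contains $\calC$. Apply Lemma~\ref{lem:furedi} to the restriction of $x$ to $\calK$. By Lemma~\ref{lem:core},
\[
\nu=x(\calK)\ge L-13\ge\frac L2+1,\qquad\qquad \Delta\le4+2\sum_{g\in\calK\setminus\calC}x_gr_g.
\]
The first bound implies $L/((L-1)\nu)\le2/L$. Hence
\[
x(\calK)\le L-1+\frac1{L-1}+\frac8L+\sum_{g\in\calK\setminus\calC}\frac{4x_gr_g}L.
\]
Adding $x(N\setminus\calK)$ and subtracting \eqref{eq:gain}, we find
\[
m-\Gamma\le L-1+\frac1{L-1}+\frac8L+\sum_{g\in N\setminus\calK}n_g+\sum_{g\in\calK\setminus\calC}\Big(\frac{4x_gr_g}L-x_g+n_g\Big).
\]
We claim that each term in the two sums is at most $8Kx_g/L$.
\begin{itemize}
\item If $g\notin\calK$, this follows from Lemma~\ref{lem:alone} and $r_g>L/8$.
\item If $g\in\calK$ and $r_g<2K$, it follows from $n_g\le x_g$.
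\item If $g\in\calK$ and $r_g\ge2K$, then $n_g\le x_g/2$ and $4r_g/L\le1/2$, so the term is at most $0$.
\end{itemize}
Since $x(N\setminus\calC)\le12$, equation \eqref{eq:main} now gives
\[
\frac1c\le L+\frac1{L-1}+\frac{8+96K}L.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hyper}]
Lemmas~\ref{lem:allL} and~\ref{lem:largeL} give the positive part. The range $L<72$ is covered by taking $C\ge72$.

For the negative part, take a projective plane of order $L-1$. It has $L^2-L+1$ pairwise intersecting lines, with $L$ points on each line and $L$ lines through each point. Give each line mass $(1-\eps)/L$. After all lines have arrived, present a second copy of one of them, with mass $\eps$. This is a point of $\calP(H)$.

A $c$-balanced scheme accepts at most one edge. So it has accepted an edge before the last arrival with probability at least $c(1-\eps)(L-1+1/L)$. The last edge is active independently of this event, and hence
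\[
c\le1-c(1-\eps)(L-1+1/L).
\]
Letting $\eps\to0$ gives $c\le1/(L+1/L)$.
\end{proof}

\section{Discussion}

We have shown that the trade-off between inside and outside contention gives the exact balance of the Gibbs scheme on graphs, and the optimal balance on hypergraphs up to the constant in the $O(1/L)$ term. Several questions remain.

For graphs, the optimum lies between $0.366$ and $0.380$. Progress on the lower bound needs a different output distribution. On the four-cycle, the cycle edges have slack that the Gibbs distribution leaves unused. Can it be spent, in general graphs, on making opposite edges appear together more often?

Our separation from bipartite graphs uses parallel edges. Is $(3-\sqrt5)/2$ attainable on all simple graphs?

Finally, is the optimal balance exactly $1/(L+1/L)$ for large $L$, when a projective plane of order $L-1$ exists?

\begin{thebibliography}{CCFPW22}

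\bibitem[ANN26]{ANN26} M.~R. Aminian, R. Niazadeh, and P. Nuti. Stationary online contention resolution schemes: Theory and applications to Bayesian online resource allocation. arXiv:2603.21532, 2026.

\bibitem[CCFPW22]{CCFPW22} J. Correa, A. Cristi, A. Fielbaum, T. Pollner, and S.~M. Weinberg. Optimal item pricing in online combinatorial auctions. In \emph{IPCO}, 2022.

\bibitem[CVZ14]{CVZ14} C. Chekuri, J. Vondr\'ak, and R. Zenklusen. Submodular function maximization via the multilinear relaxation and contention resolution schemes. \emph{SIAM J. Comput.}, 2014.

\bibitem[EFGT20]{EFGT20} T. Ezra, M. Feldman, N. Gravin, and Z.~G. Tang. Online stochastic max-weight matching: Prophet inequality for vertex and edge arrival models. In \emph{EC}, 2020.

\bibitem[FPT26]{FPT26} D. Fotakis, C. Platanos, and T. Tolias. A nearly tight lower bound for matroid intersection prophet inequalities. arXiv:2609.20696, 2026.

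\bibitem[FSZ16]{FSZ16} M. Feldman, O. Svensson, and R. Zenklusen. Online contention resolution schemes. In \emph{SODA}, 2016.

\bibitem[F\"ur81]{Fur81} Z. F\"uredi. Maximum degree and fractional matchings in uniform hypergraphs. \emph{Combinatorica}, 1981.

\bibitem[GW19]{GW19} N. Gravin and H. Wang. Prophet inequality for bipartite matching: Merits of being simple and non adaptive. In \emph{EC}, 2019.

\bibitem[HL72]{HL72} O.~J. Heilmann and E.~H. Lieb. Theory of monomer-dimer systems. \emph{Comm. Math. Phys.}, 1972.

\bibitem[MMG23]{MMG23} C. MacRury, W. Ma, and N. Grammel. On (random-order) online contention resolution schemes for the matching polytope of (bipartite) graphs. In \emph{SODA}, 2023.

\bibitem[MMN24]{MMN24} W. Ma, C. MacRury, and P. Nuti. Online matching and contention resolution for edge arrivals with vanishing probabilities. In \emph{EC}, 2024.

\bibitem[MMZ24]{MMZ24} W. Ma, C. MacRury, and J. Zhang. Online contention resolution schemes for network revenue management and combinatorial auctions. arXiv:2403.05378, 2024.

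\bibitem[MNV26]{MNV26} C. MacRury, P. Nuti, and J. Vondr\'ak. Prophet inequalities and online contention resolution for matchoids. arXiv:2609.20939, 2026.

\bibitem[MRST20]{MRST20} Y. Ma, P. Rusmevichientong, M. Sumida, and H. Topaloglu. An approximation algorithm for network revenue management under nonstationary arrivals. \emph{Oper. Res.}, 2020.

\bibitem[PRSW22]{PRSW22} T. Pollner, M. Roghani, A. Saberi, and D. Wajc. Improved online contention resolution for matchings and applications to the gig economy. In \emph{EC}, 2022. arXiv:2205.08667.

\end{thebibliography}

\appendix

\section{Omitted Proofs of Section~\ref{sec:template}}\label{app:template}

\begin{proof}[Proof of Lemma~\ref{lem:tight}]
Let $p(\lambda)$ be the vector of marginals $\lambda_fF(f)$. The pairs $(c,\lambda)$ with $0\le c\le1$, $0\le\lambda\le x$ and $p(\lambda)=cx$ form a compact set, which contains $(0,0)$. Choose such a pair with $c$ maximal.

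The Jacobian of $p$ at $\lambda=0$ is the identity. So for small $c'>0$ the equation $p(\lambda)=c'x$ has a solution near $0$. This solution is positive, because $F(f)$ is close to $1$. Hence $c>0$, and therefore $\lambda>0$.

Suppose that $\lambda_f<x_f$ for every $f$. Then $c<1$. In the coordinates $\log\lambda_f$, the Jacobian of $p$ is the covariance matrix of the indicator vector of the Gibbs matching. It is positive definite, since the empty matching and all single edges have positive probability. By the inverse function theorem we could increase $c$ slightly while keeping $0<\lambda<x$, a contradiction. So $\lambda_e=x_e$ for some edge $e$, and then $F(e)=c$.
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:graphs}}\label{app:hard}

The four-cycle with diagonals was used for impossibility results in \cite{MMG23}. We split its edges into many copies and interleave them. This limits the ability of a scheme to accept opposite edges together.

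\begin{proof}[Proof of Theorem~\ref{thm:hard}]
There are four vertices $u,a,v,b$ and $n$ rounds. Each round presents one new copy of each of $ua,av,vb,bu$, with mass $\xi:=(1-\eps)/(2n)$. After the last round comes an edge $uv$ of mass $\eps$. All degree constraints hold.

Fix a $c$-balanced scheme. After $r$ rounds, let $U_r$ be the probability that it has accepted at least one edge, and $W_r$ the probability that it has accepted two. Put $S_r:=U_r-W_r$. The expected number of accepted edges is $U_r+W_r$, so
\begin{equation}\label{eq:h1}
(U_r-U_{r-1})+(W_r-W_{r-1})\ge4c\xi.
\end{equation}
A second edge can be accepted in round $r$ in only two ways. Either exactly one edge was accepted earlier and the new copy of its opposite edge is active, or two edges of round $r$ are active. Hence
\begin{equation}\label{eq:h2}
W_r-W_{r-1}\le\xi S_{r-1}+6\xi^2.
\end{equation}

Let $k_r:=\frac12\big(1-(1-2\xi)^{n-r}\big)\in[0,\frac12]$. Then $k_n=0$ and $k_{r-1}-k_r=\xi(1-2k_r)$. For $\Phi_r:=U_r-k_rS_r$, inequalities \eqref{eq:h1} and \eqref{eq:h2} give
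\begin{align*}
\Phi_r-\Phi_{r-1}
&=(1-k_r)\big(U_r-U_{r-1}+W_r-W_{r-1}\big)-(1-2k_r)\big(W_r-W_{r-1}-\xi S_{r-1}\big)\\
&\ge4c\xi(1-k_r)-6\xi^2.
\end{align*}
Since $\Phi_0=0$ and $\Phi_n=U_n$, summing over $r$ yields
\[
U_n\ge2cn\xi+c\big(1-(1-2\xi)^n\big)-6n\xi^2.
\]
The right side tends to $c(2-1/\e)$ as $n\to\infty$ and $\eps\to0$.

Every cycle edge meets $uv$, so $uv$ is accepted with probability at most $\eps(1-U_n)$. Thus $c\le1-U_n$, and in the limit $c\le1/(3-1/\e)$.
\end{proof}

\section{Omitted Proofs of Section~\ref{sec:hyper}}\label{app:furedi}

\begin{proof}[Proof of Lemma~\ref{lem:furedi}]
Add private vertices so that every edge has exactly $L$ vertices. This changes neither $\nu$ nor $\Delta$. Define
\[
\ell_v:=\sum_{f\ni v}y_f\le1,\qquad Q_{uv}:=\sum_{f\supseteq\{u,v\}}y_f,\qquad w:=\sum_v\ell_v(1-\ell_v)\ge0.
\]
Then $\sum_v\ell_v=L\nu$ and $\sum_v\ell_v^2=L\nu-w$. We bound $R:=\sum_{u\ne v}Q_{uv}^2$, a sum over ordered pairs, in two ways.

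For an integer $0\le j\le L$ we have $j(j-1)\le L\,(j-1+\mathbf 1[j=0])$. Apply this with $j=|f\cap g|$, multiply by $y_fy_g$, and sum over all ordered pairs $f,g$, including $f=g$. This gives
\[
R\le L\Big(\sum_v\ell_v^2-\nu^2+\Delta\Big)=L\,(L\nu-w-\nu^2+\Delta).
\]

For the other direction, $\ell_u\ell_v\ge1-(1-\ell_u)-(1-\ell_v)$ implies
\[
\sum_{u\ne v}Q_{uv}\ell_u\ell_v=\sum_fy_f\sum_{\substack{u,v\in f\\ u\ne v}}\ell_u\ell_v\ge(L-1)(L\nu-2w).
\]
Also $\sum_{u\ne v}\ell_u^2\ell_v^2\le(L\nu)^2$. Expanding $\sum_{u\ne v}(Q_{uv}-\ell_u\ell_v/L)^2\ge0$, we obtain
\[
R\ge2(L-1)\nu-\frac{4(L-1)}L\,w-\nu^2.
\]

Comparing the two bounds,
\[
(L-1)\nu^2\le\big((L-1)^2+1\big)\nu+L\Delta-\frac{(L-2)^2}L\,w.
\]
Drop the last term and divide by $(L-1)\nu$.
\end{proof}

\end{document}
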